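\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dom}{dom}

\title[Berry-Esseen bounds without an influence condition]{Berry-Esseen bounds for Rademacher functionals\\ without an influence condition}
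\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Malliavin-Stein bound for functionals of a Rademacher sequence is extended to an expansion of arbitrary order. For functionals of bounded degree this gives a Berry-Esseen bound which allows single coordinates to have large influence. On a fixed chaos it is never worse, up to a constant, than the bound by contraction norms. If the individual coefficients are negligible, it tends to zero if and only if the central limit theorem holds. In degree two the Kolmogorov distance is shown to have the order of the third and fourth cumulants, up to a term controlled by the largest coefficient. From degree three on, no finite number of moments suffices. As an application, the degree condition is removed from a combinatorial central limit theorem of Blei and Janson.
\end{abstract}

\maketitle

\section{Introduction}

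The method of Nourdin and Peccati \cite{NP09} combines Stein's equation with the integration-by-parts formula of Malliavin calculus. On a fixed Wiener chaos it detects every central limit theorem. By the theorem of Nualart and Peccati \cite{NuaPec}, a normalized sequence is asymptotically normal exactly if the Malliavin-Stein bound tends to zero. Moreover, the total variation distance to a standard Gaussian random variable $N$ then has the order $|\kappa_3|+\kappa_4$, where $\kappa_j$ is the $j$th cumulant \cite{NP15}.

The method was carried over to a sequence $(X_k)_{k\in\N}$ of independent symmetric signs by Nourdin, Peccati and Reinert \cite{NPR}. Krokowski, Reichenbachs and Th\"ale \cite[Theorem 3.1]{KRT} bounded the Kolmogorov distance $d_K(F,N)$ by $\E|1-\langle DF,-DL^{-1}F\rangle|$ and three non-negative remainder terms. For a discrete multiple integral $F=J_q(f)$ with unit variance they deduced in \cite[Theorem 4.2]{KRT} that
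\begin{equation}\label{eq:KRT}
d_K(F,N)\leq C_q\,\mathfrak c(f),\qquad \mathfrak c(f):=\max_{1\leq r\leq q-1}\|f\star_r^rf\|.
\end{equation}
Two of the remainder terms were later removed in \cite{ERTZ}. D\"obler and Krokowski \cite{DK} proved
\begin{equation}\label{eq:DK}
d_K(F,N)\leq C_q\big(|\kappa_4(F)|+\max_k\Inf_k\big)^{1/2},\qquad \Inf_k:=\E[(D_kF)^2],
\end{equation}
a quantitative form of de Jong's theorem \cite{dJ}; see \cite{Do1,Do3} for general product spaces.

In contrast to the Gaussian case, these bounds miss some central limit theorems, because they force all influences $\Inf_k$ to be small. The standard example \cite{NPRinv} is
\begin{equation}\label{eq:star}
F_n=X_1\,\frac{X_2+\dots+X_{n+1}}{\sqrt n}.
\end{equation}
Here $d_K(F_n,N)$ is of order $n^{-1/2}$, but none of the above bounds tends to zero. In the last remark of \cite[Section 4.3]{KRT} it is asked whether the contraction norms can be replaced by differences of their off-diagonal and diagonal parts, such as the one that appears in $\kappa_4$ for $q=2$. The authors point out that the first term of their bound is an obstacle to this.

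The purpose of this paper is to close the gap. We write $F=\sum_Sa_S\prod_{k\in S}X_k$ and replace the maximal influence by
\[
\rho:=\sum_Sa_S^2\,\min_{k\in S}\Inf_k .
\]
For bounded degree and unit variance, $\rho$ tends to zero if and only if $\max_S|a_S|$ does. Our results are the following.

\begin{itemize}
\item[(i)] A Malliavin-Stein expansion of arbitrary order for general Rademacher functionals. Its first-order case contains \cite[Theorem 3.1]{KRT} (Theorem \ref{thm:abstract}).
\item[(ii)] For $F$ of degree at most $q$, the bound
\[
d_K(F,N)\leq C_q\Big(\max_{3\leq j\leq q+1}|\kappa_j(F)|+\gamma^2+\sqrt\rho\Big)\leq C_q'\,(\gamma+\sqrt\rho),
\]
where $\gamma$ is built from contraction norms taken conditionally on the influential coordinates (Theorem \ref{thm:main}). It implies \eqref{eq:KRT} and gives the exact order for \eqref{eq:star}.
\item[(iii)] The converse. The quantity $\gamma+\sqrt\rho$ tends to zero if and only if the central limit theorem holds and $\max_S|a_S|\to0$ (Theorem \ref{thm:iff}).
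\item[(iv)] For $F$ of degree at most two, the two-sided estimate
\[
d_K(F,N)+\sqrt\rho\ \asymp\ |\kappa_3(F)|+|\kappa_4(F)|+\sqrt\rho ,
\]
and \eqref{eq:DK} with $\rho$ in place of $\max_k\Inf_k$ (Theorem \ref{thm:two}). For double integrals with negligible coefficients this answers the question from \cite{KRT} affirmatively.
\item[(v)] A proof that (iv) cannot be extended. If either the degree exceeds two or large coefficients are allowed, then no finite number of moments implies asymptotic normality (Theorem \ref{thm:no}). For non-negative coefficients, however, the fourth moment bound holds in every degree (Theorem \ref{thm:pos}).
\end{itemize}

The closest earlier results without an influence condition concern colourings of graphs. For quadratic forms with coefficients in $\{0,1\}$ the fourth moment theorem is due to Bhattacharya, Diaconis and Mukherjee \cite{BDM}; see \cite{BFY,MM} for rates and for other subgraph counts. Ordering the vertices by degree is an idea from this literature \cite{Fang,BFY}. Influential coordinates are separated from the others in the descriptions of limit laws in \cite{BDMM,HMP}. The Clark-Ocone formula was combined with Stein's method in \cite{PT,Do2}, and iterating Stein's equation goes back at least to Barbour \cite{Bar}.

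Section \ref{sec:pre} collects the tools, and Section \ref{sec:abstract} contains the general expansion. Functionals of bounded degree are treated in Section \ref{sec:explicit}, which ends with a remark on what is not proved here. Section \ref{sec:app} deals with non-negative coefficients and the theorem of Blei and Janson.

\section{Preliminaries}\label{sec:pre}

\subsection{Rademacher functionals}
For a finite set $S\subset\N$ put $X_S:=\prod_{k\in S}X_k$. Every square-integrable functional has an orthogonal expansion $F=\sum_Sa_SX_S$, and its degree is the supremum of $|S|$ over $a_S\neq0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for all $\ell^2$-norms and inner products.

We often use hypercontractivity \cite[Chapters 9--11]{OD}. If $Y$ is a multilinear polynomial of degree at most $d$ in independent signs and standard Gaussian variables, with coefficients in a Hilbert space, then
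\begin{equation}\label{eq:hyper}
\|Y\|_p\leq(p-1)^{d/2}\|Y\|_2,\qquad p\geq2.
\end{equation}
The notation $a\lesssim b$, or $a=O(b)$, means $|a|\leq Cb$. Here $C$ depends only on the degrees involved and on fixed parameters, such as the order of a moment or of an expansion.

\subsection{Kernels and contractions}
For a symmetric $f\in\ell^2(\N^j)$ vanishing on diagonals, let $J_j(f):=\sum f(i_1,\dots,i_j)X_{i_1}\cdots X_{i_j}$, so that $\E[J_j(f)^2]=j!\|f\|^2$. The contraction $f\star_r^rg$ is obtained by identifying the first $r$ arguments of $f$ and $g$ and summing over them. By \cite[Proposition 2.9]{NPR},
\begin{equation}\label{eq:mult}
J_i(f)J_j(g)=\sum_{r=0}^{i\wedge j}r!\binom ir\binom jrJ_{i+j-2r}\big([f\star_r^rg]\big).
\end{equation}
The brackets stand for symmetrization followed by removal of the diagonals, which does not increase the norm.

For $1\leq r<j$ we regard $f$ as a matrix $f^{(r)}$ whose rows are indexed by the first $r$ arguments, and we put $\|f\|_\op:=\max_r\|f^{(r)}\|_\op$. With the Schatten norm $\|A\|_{S_4}:=\|A^TA\|^{1/2}$ one has
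\begin{equation}\label{eq:op}
\|f\star_r^rg\|\leq\|f^{(r)}\|_\op\|g\|,\qquad \|f^{(r)}\|_\op\leq\|f^{(r)}\|_{S_4}=\|f\star_r^rf\|^{1/2}.
\end{equation}
Passing to a submatrix does not increase $\|\cdot\|_{S_4}$. The next lemma is a special case of Macaev's theorem on triangular truncation \cite{GK}. We recall its proof by Cotlar's trick.

\begin{lemma}\label{lem:tri}
Let every row and every column of a Hilbert-Schmidt matrix $A$ carry an integer label. Let $A^\triangle$ keep the entries whose column label is smaller than their row label, all others being set to zero. Then $\|A^\triangle\|_\op\leq3\|A\|_{S_4}$.
\end{lemma}

\begin{proof}
We may assume that $A$ is finite. List rows and columns together by increasing label, with rows first in case of ties. Let $M$ be the symmetric matrix on this list with off-diagonal blocks $A$ and $A^T$, so that $\|M\|_{S_4}=2^{1/4}\|A\|_{S_4}$. Its strictly lower triangular part $U$ has $A^\triangle$ as a submatrix. With $K:=U-U^T$, the matrices
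\[
M^2+K^2=2\big(U^2+(U^2)^T\big)\qquad\text{and}\qquad MK+KM=2\big(U^2-(U^2)^T\big)
\]
have the same Hilbert-Schmidt norm. Hence $\|K\|_{S_4}^2\leq\|M\|_{S_4}^2+2\|M\|_{S_4}\|K\|_{S_4}$, which gives $\|K\|_{S_4}\leq(1+\sqrt2)\|M\|_{S_4}$. It remains to note that $U=(M+K)/2$.
\end{proof}

\subsection{Discrete Malliavin operators}
We refer to \cite{Pri} for the following facts. Let $Y_k^\pm$ be the functional $Y$ with $X_k$ set to $\pm1$, and put
\[
D_kY:=\tfrac12(Y_k^+-Y_k^-),\qquad \overline Y_k:=\tfrac12(Y_k^++Y_k^-),\qquad Y_k^*:=|\overline Y_k|+|D_kY|=\max|Y_k^\pm| .
\]
Then $Y=\overline Y_k+X_kD_kY$, and consequently
\begin{equation}\label{eq:prod}
D_k(YZ)=\overline Y_kD_kZ+\overline Z_kD_kY,\qquad \overline{(YZ)}_k=\overline Y_k\overline Z_k+D_kY\,D_kZ.
\end{equation}
The domain $\dom(D)$ consists of all $Y\in L^2(\Omega)$ with $\E\|DY\|^2<\infty$. For $Y$ of degree $d$ one has $\E\|DY\|^2\leq d\,\E[Y^2]$.

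We call $u=(u_k)\in L^2(\Omega\times\N)$ a \emph{representation} of $F$ if $u_k$ does not depend on $X_k$ and
\begin{equation}\label{eq:ibp}
\E[FY]=\E\langle u,DY\rangle\qquad\text{for all }Y\in\dom(D).
\end{equation}
For centred $F$, two representations are $-DL^{-1}F$, where $L$ is the Ornstein-Uhlenbeck operator, and the Clark-Ocone process
\begin{equation}\label{eq:CO}
u_k=\E[D_kF\,|\,X_1,\dots,X_{k-1}]=\sum_{S:\,\max S=k}a_SX_{S\setminus\{k\}}.
\end{equation}
If $v_k$ does not depend on $X_k$, the isometry of the divergence operator gives
\begin{equation}\label{eq:skor}
\E\Big[\Big(\sum_{k\leq n}X_kv_k\Big)^2\Big]\leq\sum_{k\leq n}\E\big[v_k^2+\|Dv_k\|^2\big].
\end{equation}

\subsection{Stein's method}
Let $\Phi$ and $\varphi$ be the distribution function and the density of $N$. Let $H_j$ be the monic Hermite polynomials, and put $\hat h(j):=\E[h(N)H_j(N)]$. Stein's equation for a test function $h$ is
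\begin{equation}\label{eq:stein}
g'(w)-wg(w)=h(w)-\hat h(0).
\end{equation}
For $h=\1_{(-\infty,a]}$ its bounded solution is $g_a(w)=\Phi(w\wedge a)(1-\Phi(w\vee a))/\varphi(w)$, and we define $g_a'(a)$ by \eqref{eq:stein}. By \cite[Lemma 2.3]{CGS}, $0<g_a\leq1$, $|g_a'|\leq1$, and $wg_a(w)$ is increasing in $w$. The limits of $wg_a(w)$ at $\mp\infty$ are $\Phi(a)-1$ and $\Phi(a)$. Also, $g_a$ increases up to $a$ and decreases afterwards.

Let $\V$ be the space of functions $h=\int\1_{(-\infty,a]}\,\mu(da)$ with a finite signed measure $\mu$, normed by $\|h\|_\V:=|\mu|(\R)\geq\sup|h|$. By the above, $g_a$ and $g_a'$ belong to $\V$ and have norm at most $2$. Thus $Th:=\int g_a\,\mu(da)$ solves \eqref{eq:stein}, its derivative is $T'h:=\int g_a'\,\mu(da)$, and
\[
\|Th\|_\V\leq2\|h\|_\V,\qquad\|T'h\|_\V\leq2\|h\|_\V .
\]
For a polynomial $h$ we denote by $Th$ the polynomial solution of \eqref{eq:stein} and by $T'h$ its derivative. In both cases Gaussian integration by parts yields
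\begin{equation}\label{eq:shift}
\widehat{Th}(j)=-\frac{\hat h(j+1)}{j+1},\qquad\widehat{T'h}(j)=-\frac{\hat h(j+2)}{j+2}.
\end{equation}

\section{A Berry-Esseen bound of arbitrary order}\label{sec:abstract}

Let $F\in\dom(D)$ be centred and let $u$ be a representation of $F$. We put $\Gamma:=\langle u,DF\rangle$ and, for a functional $Y$,
\[
\A Y:=\langle u,DY\rangle,\qquad\B Y:=(\Gamma-1)Y,\qquad R(Y):=\sup_{x\in\R}\sum_k\E\big[|u_k|\,Y_k^*\,D_kF\,D_k\1_{\{F>x\}}\big].
\]
The summands of $R(Y)$ are non-negative. A \emph{word} $W$ of length $|W|$ is a composition of $|W|$ letters from $\{\A,\B\}$, and $W1$ is its value at the constant $1$.

\begin{theorem}\label{thm:abstract}
Let $m\geq1$. Suppose that $W1\in\dom(D)$ and $(W1)\|DF\|\in L^2(\Omega)$ whenever $|W|<m$. Then there are numbers $b_j$ with $|b_j|\leq\sum_{1\leq|W|<m}|\E[W1]|$ such that
\[
\sup_{x\in\R}\Big|P(F\leq x)-\Phi(x)+\varphi(x)\sum_{j=1}^{2m}b_jH_{j-1}(x)\Big|\leq2^m\Big(\sum_{|W|=m}\E|W1|+\sum_{|W|<m}R(W1)\Big).
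\]
For $m=1$ the assumption is void, and
\begin{equation}\label{eq:first}
d_K(F,N)\leq\E|1-\Gamma|+2R(1).
\end{equation}
\end{theorem}

\begin{remark}
For $u=-DL^{-1}F$, the right-hand side of \eqref{eq:first} consists of the first and the last term of \cite[Theorem 3.1]{KRT}. First-order bounds of this kind are known, see \cite{ERTZ,Do2}. What we need below is the case of large $m$, in which $\Gamma-1$ enters only through expectations and through words of length $m$.
\end{remark}

\begin{lemma}\label{lem:step}
Let $Y\in\dom(D)$ with $Y\|DF\|\in L^2(\Omega)$, and let $h\in\V$. Then
\begin{equation}\label{eq:step}
\E[Yh(F)]=\hat h(0)\E[Y]-\E[(\A Y)\,Th(F)]-\E[(\B Y)\,T'h(F)]+e,
\end{equation}
where $|e|\leq2\|h\|_\V R(Y)$.
\end{lemma}

\begin{proof}
Put $g:=Th$. We have $\sum_k\E[(Y_k^*D_kF)^2]\leq2\E[Y^2\|DF\|^2]<\infty$. Hence $Yg(F)\in\dom(D)$, and all series below converge absolutely. By \eqref{eq:ibp} and \eqref{eq:prod}, and since $u_kD_kY$ does not depend on $X_k$,
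\[
\E[FYg(F)]=\E[(\A Y)g(F)]+\sum_k\E\big[u_k\overline Y_kD_kg(F)\big].
\]
Write $D_kg(F)=D_kF\cdot\overline{g'(F)}_k+\varepsilon_k$ and apply the second identity of \eqref{eq:prod} to $Yg'(F)$. Together with \eqref{eq:stein}, this gives \eqref{eq:step} with
\begin{equation}\label{eq:e}
e=\sum_k\E\Big[u_k\big(D_kF\,D_kY\,D_kg'(F)-\overline Y_k\,\varepsilon_k\big)\Big].
\end{equation}
The quantity $\varepsilon_k$ is $D_kF$ times the difference between the mean of $g'$ over the interval with endpoints $F_k^\pm$ and the mean of its two endpoint values. If $g'=\1_{(-\infty,a]}$, this difference vanishes unless $\min F_k^\pm\leq a<\max F_k^\pm$, and then it is at most $1/2$ in absolute value. In this case both $|\varepsilon_k|$ and $|D_kF\,D_kg'(F)|$ are at most $D_kF\,D_k\1_{\{F>a\}}$. By linearity, $|e|\leq\|g'\|_\V R(Y)$ in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
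Define $h_W$ recursively: $h_W:=h$ for the empty word, $h_{\A W}:=-Th_W$ and $h_{\B W}:=-T'h_W$. Then $\|h_W\|_\V\leq2^{|W|}\|h\|_\V$. By \eqref{eq:shift}, $\hat h_W(0)=c_W\hat h(n_W)$, where $c_W\in(0,1]$ and $n_W\in[|W|,2|W|]$ depend only on $W$. Put
\[
b_j:=\sum_{|W|<m,\ n_W=j}c_W\,\E[W1].
\]
Apply Lemma \ref{lem:step} to $(W1,h_W)$, call the error $e_W$, and sum over $|W|<m$. The sum telescopes to
\begin{equation}\label{eq:iter}
\E[h(F)]=\hat h(0)+\sum_{j=1}^{2m}b_j\hat h(j)+\sum_{|W|=m}\E[(W1)\,h_W(F)]+\sum_{|W|<m}e_W .
\end{equation}
For $h=\1_{(-\infty,x]}$ one has $\hat h(j)=-\varphi(x)H_{j-1}(x)$ for $j\geq1$, and the first assertion follows. For $m=1$ we use in addition that $\A1=0$ and $|g_x'|\leq1$.
\end{proof}

\section{Explicit bounds for functionals of bounded degree}\label{sec:explicit}

\subsection{The case of arbitrary degree}
Fix $q\geq2$ and let $\mathcal P_q$ be the class of all
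\[
F=\sum_{1\leq|S|\leq q}a_SX_S\qquad\text{with}\qquad\sum_Sa_S^2=1 .
\]
The influences $\Inf_k=\sum_{S\ni k}a_S^2$ sum to at most $q$. After discarding irrelevant coordinates and relabelling the others, we assume that $\Inf_1\geq\Inf_2\geq\dots$. From now on $u$ is the Clark-Ocone process \eqref{eq:CO} for this order. Then
\begin{equation}\label{eq:rho}
\rho=\rho(F)=\sum_Sa_S^2\min_{k\in S}\Inf_k=\sum_k\E[u_k^2]\Inf_k .
\end{equation}
With $\alpha=\alpha(F):=\max_S|a_S|$ we have
\begin{equation}\label{eq:rhoalpha}
\alpha^4\leq\sum_Sa_S^4\leq\rho\leq\min\big\{\max_k\Inf_k,\ 2q\,\alpha^{2/q}\big\}.
\end{equation}
Only the bound by $2q\alpha^{2/q}$ needs an argument. At most $q/\tau$ coordinates have influence above $\tau$, and they carry at most $(q/\tau)^q$ non-empty sets of size at most $q$. Hence $\rho\leq\int_0^\infty\min\{1,\alpha^2(q/\tau)^q\}\,d\tau\leq2q\alpha^{2/q}$.

We call the coordinates in the finite initial segment $I:=\{k:\Inf_k>\sqrt\rho\}$ \emph{influential}, and we let $\G:=\sigma(X_k:k\in I)$. Given $\G$, we expand $F$ in the remaining coordinates:
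\[
F=\E[F|\G]+\sum_{j=1}^qJ_j(f_j).
\]
Here $f_j$ is a $\G$-measurable kernel on $(I^c)^j$, namely a polynomial of degree at most $q-j$ in the influential coordinates. The conditional variance is $\sigma^2:=\Var(F|\G)=\sum_jj!\|f_j\|^2$. We define $\gamma=\gamma(F)\geq0$ by
\[
\gamma^2:=\Var(\sigma^2)+\sum_{1\leq r\leq i\leq j\leq q,\ r<j}\E\|f_i\star_r^rf_j\|^2 .
\]
This is an explicit expression of degree four in the coefficients $a_S$. By \eqref{eq:hyper}, $\gamma\lesssim1$.

\begin{theorem}\label{thm:main}
There are constants $C,C'$ depending only on $q$ such that, for all $F\in\mathcal P_q$,
\begin{equation}\label{eq:edge}
\sup_{x\in\R}\Big|P(F\leq x)-\Phi(x)+\varphi(x)\sum_{j=3}^{q+1}\frac{\kappa_j(F)}{j!}H_{j-1}(x)\Big|\leq C\big(\gamma^2+\sqrt\rho\big).
\end{equation}
Moreover,
\begin{align}
d_K(F,N)&\leq C\Big(\max_{3\leq j\leq q+1}|\kappa_j(F)|+\gamma^2+\sqrt\rho\Big)\leq C'\big(\gamma+\sqrt\rho\big),\label{eq:upper}\\
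\max_{3\leq j\leq q+1}|\kappa_j(F)|&\leq C\big(d_K(F,N)+\gamma^2+\sqrt\rho\big).\label{eq:lower}
\end{align}
\end{theorem}

\begin{example}
Let $F=X_1\cdots X_{q-1}\,n^{-1/2}\sum_{k=q}^{n+q-1}X_k$ with $n\geq2$, which is \eqref{eq:star} for $q=2$. Then $\rho=1/n$, $I=\{1,\dots,q-1\}$ and $\gamma=0$, so that \eqref{eq:upper} gives $d_K(F,N)\lesssim n^{-1/2}$. Since $F$ has the law of a normalized sum of $n$ signs, this is the exact order. Also $\kappa_j(F)=O(1/n)$ for $j\geq3$. Thus $\sqrt\rho$ cannot be replaced by $o(\sqrt\rho)$ in \eqref{eq:edge} or \eqref{eq:upper}.
\end{example}

The next statement shows that Theorem \ref{thm:main} contains \eqref{eq:KRT}.

\begin{proposition}
If $F=J_q(f)$ has unit variance, then $\gamma+\sqrt\rho\lesssim\mathfrak c(f)$.
\end{proposition}

\begin{proof}
Since $\Inf_k=q\,q!\,(f\star_{q-1}^{q-1}f)(k,k)$, we have $\rho\leq\sum_k\Inf_k^2\lesssim\mathfrak c(f)^2$.

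Next, $f_j(l)=\binom qjJ_{q-j}(f(l,\cdot)\1_{I^{q-j}})$ for $l\in(I^c)^j$. We expand $f_i\star_r^rf_j$ by \eqref{eq:mult}, contracting $s\geq0$ influential arguments, and we allow $r=i=j$. If $r+s<q$, the resulting kernel is, up to a constant and the operation $[\,\cdot\,]$, a product $A^TB$ of two submatrices of $f^{(r+s)}$. Its norm is at most $\|A\|_{S_4}\|B\|_{S_4}\leq\mathfrak c(f)$. The case $r+s=q$ occurs only for $r=i=j$. It produces the constant term of $\|f_j\|^2$, which does not contribute to $\Var(\sigma^2)$.
\end{proof}

Three lemmas prepare the proof of Theorem \ref{thm:main}. We put $\eta:=\gamma^2+\sqrt\rho$, and we let $\gamma_0$ be the largest of the random norms $\|f_i\star_r^rf_j\|$ in the definition of $\gamma$. By \eqref{eq:hyper}, $\|\gamma_0\|_p\lesssim\gamma$ and $\|\sigma\|_p\lesssim1$ for every $p$. The choice of $I$ gives
\begin{equation}\label{eq:twoscale}
\Var(\E[F|\G])=\sum_{k\in I}\E[u_k^2]\leq\sqrt\rho,\qquad\sum_{k\notin I}\Inf_k^2\leq q\sqrt\rho .
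\end{equation}

The operator $\A$ need not be small. The first lemma rests on the fact that it is nilpotent up to a small perturbation.

\begin{lemma}\label{lem:nil}
Let $\nu\in\N$ and $m=4\nu(2q+1)$. Then $\|W1\|_2\lesssim\eta^\nu$ for all words of length $m$.
\end{lemma}

\begin{proof}
Let $Y$ have bounded degree, and write $Y=\sum_{d\geq0}J_d(y_d)$ with $\G$-measurable kernels $y_d$ on $(I^c)^d$. We call the largest $d$ with $y_d\neq0$ the \emph{level} of $Y$. Since $I$ is an initial segment, for $k\notin I$ we have
\[
u_k=\sum_{j=1}^qjJ_{j-1}\big(f_j^\triangle(k,\cdot)\big),\qquad f_j^\triangle(k,l_1,\dots,l_{j-1}):=f_j(k,l_1,\dots,l_{j-1})\1_{\{l_1,\dots,l_{j-1}<k\}} .
\]
So \eqref{eq:mult}, applied conditionally on $\G$, yields
\begin{equation}\label{eq:A}
\A Y=\sum_{k\in I}u_kD_kY+\sum_{j,d\geq1}\sum_{r=1}^{j\wedge d}c_{j,d,r}\,J_{j+d-2r}\big([f_j^\triangle\star_r^ry_d]\big)
\end{equation}
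with combinatorial constants $c_{j,d,r}$. Let $\A_0Y$ be the sum of the terms with $r=j$, and put $\A_1:=\A-\A_0$. The operator $\A_0$ lowers the level by at least one and annihilates functionals of level zero. By \eqref{eq:hyper}, $\|\A_0Y\|_2\lesssim\|Y\|_2$. We claim that
\begin{equation}\label{eq:small}
\|\A_1Y\|_2+\|\B Y\|_2\lesssim\eta^{1/4}\|Y\|_2 .
\end{equation}

By \eqref{eq:twoscale} and \eqref{eq:hyper}, the first sum in \eqref{eq:A} has norm $O(\rho^{1/4}\|Y\|_2)$. Now let $r<j$. The matrix $(f_j^\triangle)^{(r)}$ arises from $f_j^{(r)}$ in two steps. First, some rows are set to zero. Then one truncates as in Lemma \ref{lem:tri}, a row being labelled by its first index and a column by its largest index. By that lemma and \eqref{eq:op},
\[
\|f_j^\triangle\star_r^ry_d\|\leq3\gamma_0^{1/2}\|y_d\| .
\]
H\"older's inequality and \eqref{eq:hyper} now prove \eqref{eq:small} for $\A_1$.

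For $\B$ it suffices, by \eqref{eq:hyper}, to show that $\|\Gamma-1\|_2\lesssim\eta^{1/4}$. We have $\Gamma=\A_0F+\A_1F$. The terms of $\A_0F$ with $j=d$ add up to $\E[\sum_{k\notin I}u_kD_kF\,|\,\G]=\sigma^2$, and $\|\sigma^2-1\|_2\leq\gamma+\sqrt\rho$ by \eqref{eq:twoscale}. For $j<d$, \eqref{eq:op} gives $\|f_j^\triangle\star_j^jf_d\|\leq\gamma_0^{1/2}\|f_j\|$. This proves \eqref{eq:small}.

Finally, expand $W$ into words in the letters $\A_0,\A_1,\B$. All functionals that occur have bounded degree, and each of the letters $\A_1$ and $\B$ raises the level by at most $2q$. Suppose that such a word contains $s$ letters from $\{\A_1,\B\}$ and does not annihilate $1$. Then $m-s\leq2qs$, that is, $s\geq4\nu$. The assertion follows from \eqref{eq:small} and $\eta\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:GC}
Let $\nu\in\N$ and $m=4\nu(2q+1)$. Then
\[
\sup_{x\in\R}\Big|P(F\leq x)-\Phi(x)+\varphi(x)\sum_{j=3}^{2m}\frac{\E[H_j(F)]}{j!}H_{j-1}(x)\Big|\lesssim\eta^\nu+\sqrt\rho .
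\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyper}, the assumptions of Theorem \ref{thm:abstract} hold, and $\|W1\|_2\lesssim1$ for $|W|\leq m$.

We first show that $R(Y)\lesssim\sqrt\rho\,\|Y\|_2$ for $Y$ of bounded degree. The functional $v_k:=|u_k|Y_k^*D_kF$ does not depend on $X_k$. Therefore
\[
\sum_{k\leq n}\E\big[v_kD_k\1_{\{F>x\}}\big]=\E\Big[\1_{\{F>x\}}\sum_{k\leq n}X_kv_k\Big].
\]
Put $|Z|_D:=|Z|+\|DZ\|$. This expression is subadditive, it does not increase when $Z$ is replaced by $|Z|$, and $|ZZ'|_D\leq2|Z|_D|Z'|_D$ by \eqref{eq:prod}. For bounded degree, \eqref{eq:hyper} gives $\||Z|_D\|_6\lesssim\|Z\|_2$. Hence $\E|v_k|_D^2\lesssim\|Y\|_2^2\,\E[u_k^2]\Inf_k$, and the estimate for $R(Y)$ follows from \eqref{eq:skor} and \eqref{eq:rho}.

Together with Lemma \ref{lem:nil}, this shows that the error in Theorem \ref{thm:abstract} is $O(\eta^\nu+\sqrt\rho)$. It remains to identify the numbers $b_j$. The identities \eqref{eq:step}, \eqref{eq:e} and \eqref{eq:iter} also hold for a fixed polynomial $h$, since all functionals involved then have bounded degree. In this case
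\[
|\varepsilon_k|+|D_kF\,D_kg'(F)|\lesssim(D_kF)^2\big(1+|F|+|D_kF|\big)^{\deg h}.
\]
By \eqref{eq:hyper} and the Cauchy-Schwarz inequality, $|e_W|\lesssim\sum_k\|u_k\|_2\Inf_k\leq\sqrt{q\rho}$. Taking $h=H_j$ in \eqref{eq:iter}, we obtain
\[
\E[H_j(F)]=j!\,b_j+O(\eta^\nu+\sqrt\rho),\qquad 1\leq j\leq2m.
\]
Since $\E[H_1(F)]=\E[H_2(F)]=0$, the proof is complete.
\end{proof}

Let $\widetilde F$ arise from $F$ by replacing $X_k$, $k\notin I$, with independent standard Gaussian variables $Z_k$. Let $K_n$ be the $n$th conditional cumulant of $\widetilde F$ given $\G$. In particular, $K_1=\E[F|\G]$ and $K_2=\sigma^2$.

\begin{lemma}\label{lem:cum}
For every fixed $n$ one has $\E[F^n]=\E[\widetilde F^n]+O(\sqrt\rho)$. Moreover,
\begin{gather}
|\kappa_n(F)|\lesssim\gamma+\sqrt\rho\quad(n\geq3),\qquad\qquad|\kappa_n(F)|\lesssim\eta\quad(n\geq q+2),\label{eq:cum}\\
\kappa_4(F)=\E[K_4]+3\Var(\sigma^2)+O\big(\sqrt\rho+\rho^{1/4}\gamma\big).\label{eq:k4}
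\end{gather}
\end{lemma}

\begin{proof}
We replace the coordinates one at a time, as in \cite{MOO}. At step $k$ we compare $A+X_kB$ with $A+Z_kB$, where $(A,B)$ is independent of $X_k$ and $Z_k$, $\|A\|_2\leq1$ and $\|B\|_2^2=\Inf_k$. The first three moments of $X_k$ and $Z_k$ agree, so by \eqref{eq:hyper} the $n$th moment changes by $O(\Inf_k^2)$. The first assertion follows from \eqref{eq:twoscale}. It also gives $\kappa_n(F)=\kappa_n(\widetilde F)+O(\sqrt\rho)$.

Given $\G$, the variable $\widetilde F-K_1$ is a sum of Gaussian multiple integrals with kernels $f_1,\dots,f_q$. By the diagram formula \cite[Chapter 7]{PecTaq}, $K_n$ for $n\geq2$ is a sum of boundedly many complete contractions of $n$ such kernels along connected multigraphs without loops. By the Cauchy-Schwarz inequality, a complete contraction is at most the product of the norms of its kernels. This remains true if some disjoint pairs of adjacent kernels are contracted first and each is then treated as one kernel.

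For $n\geq3$, connectedness prevents an adjacent pair from being contracted completely. Its contraction therefore has norm at most $\gamma_0$. If $n\geq q+2$, there are two disjoint adjacent pairs. Indeed, a connected graph on $n\geq4$ vertices without two disjoint edges is a star, and its centre would have $n-1>q$ neighbours. Thus
\begin{equation}\label{eq:Kn}
|K_n|\lesssim\gamma_0\,\sigma^{n-2}\quad(n\geq3),\qquad\qquad|K_n|\lesssim\gamma_0^2\,\sigma^{n-4}\quad(n\geq q+2).
\end{equation}
By \eqref{eq:hyper} and \eqref{eq:twoscale}, $\|K_1\|_p\lesssim\rho^{1/4}$ and $\|K_n-\E K_n\|_p\lesssim\gamma$ for $n\geq2$.

The law of total cumulance \cite{Bri} states that $\kappa_n(\widetilde F)$ is the sum, over all partitions $\pi$ of $\{1,\dots,n\}$, of the joint cumulants of $(K_{|b|})_{b\in\pi}$. Partitions with at least two blocks contribute $O(\eta)$. Hence $\kappa_n(F)=\E[K_n]+O(\eta)$, and \eqref{eq:cum} follows from \eqref{eq:Kn}. For $n=4$ the formula reads
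\[
\kappa_4(\widetilde F)=\E[K_4]+3\Var(K_2)+4\Cov(K_1,K_3)+6\kappa(K_1,K_1,K_2)+\kappa_4(K_1),
\]
which gives \eqref{eq:k4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As formal power series, $\sum_j\E[H_j(F)]t^j/j!=\exp\big(\sum_{n\geq3}\kappa_n(F)t^n/n!\big)$. So \eqref{eq:cum} shows that $\E[H_j(F)]=\kappa_j(F)+O(\eta)$ for $j\geq3$, and that $\E[H_j(F)]=O(\eta)$ for $j\geq q+2$. Now \eqref{eq:edge} follows from Lemma \ref{lem:GC} with $\nu=1$. The inequalities \eqref{eq:upper} follow from \eqref{eq:edge} and \eqref{eq:cum}. Finally, \eqref{eq:lower} follows from \eqref{eq:edge} and the linear independence of the functions $\varphi H_{j-1}$.
\end{proof}

\subsection{A necessary and sufficient condition}
For sums of independent variables, Lindeberg's condition is necessary for asymptotic normality once the summands are individually negligible. The following theorem is the counterpart for functionals of bounded degree.

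\begin{theorem}\label{thm:iff}
For a sequence $(F_n)$ in $\mathcal P_q$ the following are equivalent.
\begin{itemize}
\item[(i)] $F_n$ converges in distribution to $N$, and $\alpha(F_n)\to0$.
\item[(ii)] $\gamma(F_n)+\sqrt{\rho(F_n)}\to0$.
\end{itemize}
\end{theorem}

We need the simplest case of Lata{\l}a's lower bound for the moments of a Gaussian chaos \cite{Lat}, and we include its proof.

\begin{lemma}\label{lem:lat}
For $2\leq j\leq q$ and $p\geq2$ one has $\|N\|_p^2\,\big\|\|f_j\|_\op\big\|_p\leq C\|\widetilde F\|_p$, where $C$ depends on $q$ but not on $p$.
\end{lemma}

\begin{proof}
We argue conditionally on $\G$ and integrate at the end. Write $\widetilde F=\sum_jP_j(Z)$ with $P_j$ multilinear and homogeneous of degree $j$. For $s\in[0,1]$ and an independent copy $Z'$ of $Z$, the sum $\sum_js^jP_j(Z)$ is the conditional expectation of $\sum_jP_j(sZ+\sqrt{1-s^2}Z')$ given $Z$. Its $L^p$-norm is therefore at most $\|\widetilde F\|_p$. Interpolating at $q+1$ fixed values of $s$ gives $\|P_j(Z)\|_p\leq C\|\widetilde F\|_p$.

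For a kernel $y$ of order $d\geq1$, let $\Pi(y):=\langle y,Z^{(1)}\otimes\dots\otimes Z^{(d)}\rangle$ with independent copies $Z^{(i)}$ of $Z$. By polarization, $j!\,\Pi(f_j)$ is the average of $\epsilon_1\cdots\epsilon_jP_j(\sum_i\epsilon_iZ^{(i)})$ over $\epsilon\in\{\pm1\}^j$. Hence $\|\Pi(f_j)\|_p\leq C\|\widetilde F\|_p$, with a new constant.

Integrating out $Z^{(1)}$ first and then using $\|\cdot\|_p\geq\|\cdot\|_2$, we see that
\begin{equation}\label{eq:Pi}
\|\Pi(y)\|_p\geq\|N\|_p\|y\|
\end{equation}
for every $y$. Choose $r$ and a unit vector $z$ with $\|f_j^{(r)}z\|=\|f_j\|_\op$. Given $Z^{(1)},\dots,Z^{(r)}$, the form $\Pi(f_j)$ has a kernel in the remaining variables whose inner product with $z$ is $\Pi(f_j^{(r)}z)$. Two applications of \eqref{eq:Pi} now give
\[
\|\Pi(f_j)\|_p\geq\|N\|_p\|\Pi(f_j^{(r)}z)\|_p\geq\|N\|_p^2\|f_j\|_\op .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
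Condition (ii) implies (i) by \eqref{eq:upper} and \eqref{eq:rhoalpha}. Now assume (i), and suppress the index $n$. Then $\rho\to0$ by \eqref{eq:rhoalpha}. By \eqref{eq:hyper}, all moments of $F$ converge to those of $N$. By Lemma \ref{lem:cum}, so do the moments of $\widetilde F$. For every even $p\geq4$, Lemma \ref{lem:lat} therefore gives
\[
\limsup_{n\to\infty}\big\|\|f_j\|_\op\big\|_4\leq C/\|N\|_p,\qquad2\leq j\leq q .
\]
Since $\|N\|_p\to\infty$ as $p\to\infty$, the left-hand side is zero. By \eqref{eq:op} it follows that $\E[\gamma_0^2]\to0$, and then $\E[K_4]\to0$ by \eqref{eq:Kn}. As $\kappa_4(F)\to0$, formula \eqref{eq:k4} shows that $\Var(\sigma^2)\to0$. Thus $\gamma\to0$.
\end{proof}

\subsection{Sums of single and double integrals}
In degree two, $\gamma$ can be eliminated.

\begin{theorem}\label{thm:two}
There are absolute constants $0<c<C<\infty$ such that, for all $F\in\mathcal P_2$,
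\begin{equation}\label{eq:two}
c\big(|\kappa_3(F)|+|\kappa_4(F)|+\sqrt\rho\big)\leq d_K(F,N)+\sqrt\rho\leq C\big(|\kappa_3(F)|+|\kappa_4(F)|+\sqrt\rho\big)
\end{equation}
and
\begin{equation}\label{eq:twoB}
d_K(F,N)\leq C\big(|\kappa_4(F)|+\rho\big)^{1/2}\leq2C\big(|\kappa_4(F)|+\max_S|a_S|\big)^{1/2}.
\end{equation}
In particular, if $\alpha(F_n)\to0$, then $F_n$ converges in distribution to $N$ if and only if $\E[F_n^4]\to3$.
\end{theorem}

\begin{remark}
For $F=J_2(f)$ it is shown in \cite[Section 4.3]{KRT} that
\[
\kappa_4(F)=32\sum_{i,j}f(i,j)^4+48\Big(\sum_{i\neq j}(f\star_1^1f)(i,j)^2-\sum_i(f\star_1^1f)(i,i)^2\Big),
\]
and that this expression must tend to zero under a central limit theorem. By Theorem \ref{thm:two}, this necessary condition is also sufficient as soon as $\max|f|\to0$, and the difference in brackets governs the rate.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:two}]
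We write $\kappa_j=\kappa_j(F)$. Diagonalizing $f_2$ gives the classical formula
\[
K_4=48\big(\|f_1\star_1^1f_2\|^2+\|f_2\star_1^1f_2\|^2\big).
\]
So \eqref{eq:k4} yields $\gamma^2\lesssim|\kappa_4|+\sqrt\rho+\rho^{1/4}\gamma$, and hence $\eta\lesssim|\kappa_4|+\sqrt\rho$. The upper bound in \eqref{eq:two} now follows from \eqref{eq:upper}.

For the lower bound we use Lemma \ref{lem:GC} with $\nu=2$. Since $\E[H_3(F)]=\kappa_3$ and $\E[H_4(F)]=\kappa_4$, linear independence gives
\[
|\kappa_3|+|\kappa_4|\lesssim d_K(F,N)+\eta^2+\sqrt\rho\lesssim d_K(F,N)+\kappa_4^2+\sqrt\rho .
\]
By \eqref{eq:hyper} and Markov's inequality, $|P(F\leq x)-\Phi(x)|\lesssim(1+|x|)^{-10}$. Therefore
\[
|\kappa_4|\leq4\int_\R|x|^3\,|P(F\leq x)-\Phi(x)|\,dx\lesssim d_K(F,N)^{1/2},
\]
which completes the proof of \eqref{eq:two}.

For \eqref{eq:twoB} it remains to bound $\kappa_3$. Write $F=\sum_{0\leq i<k}a_{ik}X_iX_k$ with $X_0:=1$, and put $a_{ki}:=a_{ik}$ and $a_{kk}:=0$. Let $t_3$ and $t_4$ be the sums, over all triangles and over all four-cycles on $\{0,1,\dots\}$, of the products of the edge weights $a_{ik}$. Then $\kappa_3=6t_3$ and $\kappa_4=24t_4-2\sum_Sa_S^4$. For $i<k$ let $p_{ik}:=\sum_{j>i}a_{ij}a_{jk}$. Classifying cycles by their smallest vertex $i$, we find that
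\[
\sum_{i<k}a_{ik}p_{ik}=2t_3,\qquad\sum_{i<k}p_{ik}^2\leq2t_4+\sum_{i<j}a_{ij}^2\Inf_j=2t_4+\rho .
\]
By the Cauchy-Schwarz inequality and \eqref{eq:rhoalpha}, $\kappa_3^2\leq9(2t_4+\rho)\leq|\kappa_4|+11\rho$. Since $|\kappa_4|\lesssim1$ and $\rho\leq4\alpha$, \eqref{eq:twoB} follows from \eqref{eq:two}. The last assertion follows from \eqref{eq:twoB} and \eqref{eq:hyper}.
\end{proof}

\subsection{Failure of moment conditions}
It is known from \cite[Theorem 1.6]{DK} that the fourth moment condition alone does not imply asymptotic normality when $q\geq2$. The next result shows that neither hypothesis of the criterion in Theorem \ref{thm:two} can be dropped, however many moments are used. In particular, $\gamma$ cannot be eliminated from Theorem \ref{thm:main} when $q\geq3$.

\begin{theorem}\label{thm:no}
Let $m\geq4$.
\begin{itemize}
\item[(i)] For every $q\geq3$ there is a sequence $F_n=J_q(f_n)$ with unit variance and $\alpha(F_n)\to0$ whose first $m$ moments converge to those of $N$, and which converges in distribution to a non-Gaussian limit.
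\item[(ii)] There is a double integral in finitely many coordinates whose first $m$ moments equal those of $N$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1.} Call a family of symmetric laws with finite moments \emph{rich} if it is closed under scaling and convolution and if, for each $k\geq2$, the cumulant $\kappa_{2k}$ takes both signs on it. We claim that for all $k>l\geq1$ a rich family has members with $\kappa_4=\dots=\kappa_{2l}=0$ and with $\kappa_{2k}$ of either prescribed sign.

For $l=1$ this is the definition. Let $l\geq2$, and let $A$ be a member for the pair $(l-1,k)$. If $\kappa_{2l}(A)\neq0$, choose a member $B$ for the pair $(l-1,l)$ with $\kappa_{2l}(A)\kappa_{2l}(B)<0$. Add to $A$ the sum of $n$ independent copies of $\lambda B$, where $n\lambda^{2l}\kappa_{2l}(B)=-\kappa_{2l}(A)$. This cancels $\kappa_{2l}$ and changes $\kappa_{2k}$ by $O(n^{1-k/l})$, which proves the claim for large $n$.

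After normalization, a rich family thus contains a non-Gaussian law with the first $m$ moments of $N$.

\emph{Step 2.} Below, the Gaussian variables $Z_i$ are approximated by normalized sums over disjoint blocks of new signs. All moments converge under this approximation.

Let $Y=X^TBX$ be a finite double integral, with $B$ a symmetric $d\times d$ matrix with zero diagonal. For large $c$ we can write $B+(c/d)\,\mathrm{Id}=M^TM$. Then $Y^\sharp:=\langle MX,Z\rangle$ is a limit of finite double integrals with vanishing coefficients. Given $X$, it is centred Gaussian with variance $c+Y$. Hence
\begin{equation}\label{eq:sharp}
\kappa_{2k}(Y^\sharp)=(2k-1)!!\,\kappa_k(Y),\qquad k\geq2 .
\end{equation}
It follows that for every $k\geq3$ some finite double integral has $\kappa_k<0$. For odd $k$ we approximate $1-Z_1^2$, and for $k=4$ we take $X_1X_2$. For even $k\geq6$ we use \eqref{eq:sharp} and induction.

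On the other hand, $\kappa_{2k}(Z_1Z_2)=(2k-1)!>0$. Subtracting an independent copy makes a law symmetric and doubles its even cumulants. So the symmetric laws of finite double integrals form a rich family, which proves (ii).

\emph{Step 3.} Consider the limits in distribution of triple integrals with bounded variance and vanishing coefficients. These laws are symmetric, and they are closed under scaling and convolution. After multiplication by a new sign, $Z_1Z_2$ and all the variables $Y^\sharp$ are such limits. By Step 2, it only remains to find a member with $\kappa_4<0$. We take
\[
X_2X_3Z_1+X_1X_3Z_2+X_1X_2Z_3-\epsilon Z_1Z_2Z_3 .
\]
The three sign factors have product $1$, so this variable has the law of $Z_1+Z_2+Z_3-\epsilon Z_1Z_2Z_3$. Its fourth cumulant is $-24\epsilon+O(\epsilon^2)$, which is negative for small $\epsilon>0$. Thus the family is rich, and (i) follows for $q=3$. For $q>3$ we multiply by $q-3$ new signs, which does not change a symmetric law.
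\end{proof}

\begin{remark}
Two things are not claimed. First, if the largest coefficient does not tend to zero, our bounds remain valid but do not tend to zero, and we give no criterion for asymptotic normality in that case. Second, the term $\sqrt\rho$ is optimal as a function of $\rho$, but it need not be the true order for an individual functional. In particular, we have not decided whether it can be replaced by $\max_S|a_S|$ in the upper bound of \eqref{eq:two}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Non-negative coefficients}
The examples in Theorem \ref{thm:no} (i) rely on cancellation. To exclude it, let
\[
Q(F):=\sum|a_{S_1}a_{S_2}a_{S_3}a_{S_4}|,
\]
where the sum runs over all ordered quadruples of pairwise distinct sets with $X_{S_1}X_{S_2}X_{S_3}X_{S_4}=1$.

\begin{theorem}\label{thm:pos}
There is a constant $C$ depending only on $q$ such that $d_K(F,N)\leq\sqrt{Q(F)}+C\sqrt\rho$ for all $F\in\mathcal P_q$. If all $a_S$ are non-negative, then
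\[
d_K(F,N)\leq\sqrt{|\kappa_4(F)|}+C\sqrt\rho .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:CO}, $\Gamma-1=\sum a_Sa_{S'}X_SX_{S'}$, where the sum runs over all pairs $S\neq S'$ with $\max S\in S'$. Two such pairs are correlated only if the product of the four monomials equals $1$. In that case either all four sets are distinct, or the two pairs coincide up to order. Hence
\[
\Var(\Gamma)\leq Q(F)+2\sum_Sa_S^2\Inf_{\max S}=Q(F)+2\rho .
\]
The first assertion follows from \eqref{eq:first} and the estimate $R(1)\lesssim\sqrt\rho$ from the proof of Lemma \ref{lem:GC}. For non-negative coefficients, expanding $\E[F^4]$ gives
\[
Q(F)=\kappa_4(F)+2\sum_Sa_S^4\leq\kappa_4(F)+2\rho .\qedhere
\]
\end{proof}

\subsection{A combinatorial central limit theorem}
Let $\mathcal F$ be a finite non-empty family of non-empty sets of size at most $q$, and put
\[
Y_{\mathcal F}:=|\mathcal F|^{-1/2}\sum_{S\in\mathcal F}X_S .
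\]
Let $\deg(k)$ be the number of members of $\mathcal F$ containing $k$. Let $Q_{\mathcal F}$ be the number of ordered quadruples of distinct members that cover every point an even number of times.

For sets of size exactly $q$, Blei and Janson \cite{BJ} characterized the asymptotic normality of $Y_{\mathcal F}$ under the condition $\max_k\deg(k)=o(|\mathcal F|)$. The Berry-Esseen bound in \cite[Section 6.2]{KRT} contains the corresponding term $(\max_k\deg(k)/|\mathcal F|)^{1/4}$. This condition is not needed. For graphs, the qualitative statement below is that of \cite{BDM}.

\begin{corollary}
There are constants $C,C'$ depending only on $q$ such that
\[
d_K(Y_{\mathcal F},N)\leq\frac{\sqrt{Q_{\mathcal F}}}{|\mathcal F|}+\frac C{|\mathcal F|}\Big(\sum_{S\in\mathcal F}\min_{k\in S}\deg(k)\Big)^{1/2}\leq\frac{\sqrt{Q_{\mathcal F}}}{|\mathcal F|}+C'|\mathcal F|^{-1/(2q)} .
\]
A sequence $Y_{\mathcal F_n}$ converges in distribution to $N$ if and only if $|\mathcal F_n|\to\infty$ and $Q_{\mathcal F_n}=o(|\mathcal F_n|^2)$.
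\end{corollary}

\begin{proof}
The bounds, and with them the sufficiency, follow from Theorem \ref{thm:pos} and \eqref{eq:rhoalpha}. Conversely, $Y_{\mathcal F}$ takes at most $|\mathcal F|+1$ values, so asymptotic normality forces $|\mathcal F_n|\to\infty$. By \eqref{eq:hyper} it also forces
\[
\kappa_4(Y_{\mathcal F_n})=\frac{Q_{\mathcal F_n}}{|\mathcal F_n|^2}-\frac2{|\mathcal F_n|}\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
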